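\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Collapse and Convergence Rate for Non Demolition Quantum Trajectories from a Single Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The state of a quantum system monitored by diffusive and counting detectors solves a jump-diffusion stochastic master equation. For non demolition measurements, Benoist and Pellegrini proved that this state converges to a random pointer state distributed according to Born's rule, and they computed the exact exponential rate. We give one short proof of both results. The exponent of each population is computed along a fixed trajectory, before anything is known about the limit state. A population with a positive limit has exponent zero, and this forces the collapse. No change of measure is needed, and the jump intensities may vanish. The stability of the estimated state follows in a few lines.
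\end{abstract}

\section*{Introduction}

A quantum system can be observed through probes which interact with it and are then measured. The observation is called Quantum Non Demolition (QND) when it leaves unchanged the elements of an orthonormal basis $\mathcal P$, the \textit{pointer states}. In the cavity experiment \cite{guerlin} these are the photon number states, and the field is seen to settle gradually on one of them. For repeated measurements in discrete time, this collapse and its relative entropy rate were derived in \cite{BB,BBB1}.

In continuous time the state $\rho(t)$ solves a stochastic master equation, and one studies the \textit{populations}
$$q_\alpha(t)=\langle\alpha\vert\rho(t)\vert\alpha\rangle,\qquad\alpha\in\mathcal P.$$
Diffusive models were treated by martingale methods in \cite{ABBH}. The general jump-diffusion case is due to Benoist and Pellegrini \cite{BP}, who proceed in two stages. They first prove that $\rho(t)$ tends to a random pointer state $\vert\Upsilon\rangle\langle\Upsilon\vert$, by analysing the brackets of the martingales $q_\alpha$ \cite[Theorem 3]{BP}. They then condition on $\Upsilon$, identify the conditional law of the measurement records by Girsanov's theorem, and deduce the rate \cite[Theorem 4]{BP}.

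Two other methods are available. The first applies It\^o's formula to the Lyapunov function $\sum_{\alpha\neq\beta}\sqrt{q_\alpha q_\beta}$ \cite{CSR,LAM,LXDP}. It gives the collapse and an exponential bound in mean, but not the exact almost sure rate, for which \cite{LXDP} returns to Girsanov's theorem. The second draws $\Upsilon$ in advance, generates the records from it, and obtains the populations by Bayes' rule \cite{BH1,BBB2,BH2}; see \cite{KNG} for a related analysis of one counting detector. The asymptotics are then easy, but the process so constructed has to be identified with the given trajectory. For jump-diffusions this takes a Girsanov or innovation theorem, together with uniqueness in law for the nonlinear equation.

In this article the two stages are replaced by one computation, made under the original probability. The populations are bounded martingales, so the mean signals of the detectors converge. The exponential formula for $q_\alpha$ then shows that $-\frac1t\ln q_\alpha(t)$ tends to a divergence between these limit signals and the signals of the pointer state $\alpha$. If $q_\alpha$ has a positive limit, the divergence is zero and the two sets of signals coincide. This singles out one pointer state, which proves the collapse. The limit just computed is then the rate for all the other pointer states. Besides basic properties of stochastic integrals, we use only the martingale convergence theorem, Doob's inequality and the Dol\'eans-Dade formula.

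The ingredients are known. The martingale property and the exponential formula are in \cite[Theorem 1]{BP}, and we derive them again below. Combining such a formula with the law of large numbers for martingales is a standard way to bound Lyapunov exponents; in \cite{BPT,LAM} it is applied to quantum trajectories whose convergence has been proved separately. The idea that entropy rates decide which weights survive is familiar from Bayesian statistics and market selection \cite{BE,San}. What we have not found in earlier work on QND trajectories is the computation of the exponent at a limit point which is still unknown, and its use to identify that point.

Section 1 describes the model and solves the equation for the populations. Section 2 proves the collapse, reads off the rate, and treats the estimation of the state when the initial condition is unknown.

\section{Non demolition stochastic master equations}

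\subsection{Evolution of the state}

We keep the setting and most of the notation of \cite{BP}. Let $\mathcal H$ be a finite dimensional Hilbert space and $\mathcal S(\mathcal H)$ the set of its states, that is, of positive semidefinite operators of trace one. Given operators $H=H^*$ and $C_0,\ldots,C_n$, set
\begin{align*}
L(\rho)&=-\mathrm i[H,\rho]+\sum_{i=0}^n\Big(C_i\rho C_i^*-\tfrac12\big(C_i^*C_i\rho+\rho C_i^*C_i\big)\Big),\\
H_i(\rho)&=C_i\rho+\rho C_i^*-\mathrm{Tr}[(C_i+C_i^*)\rho]\,\rho,\\
J_i(\rho)&=C_i\rho C_i^*,\qquad v_i(\rho)=\mathrm{Tr}[J_i(\rho)].
\end{align*}
The indices $i\le p$ label diffusive detectors and the indices $i>p$ label counting detectors. Either family may be empty.

Let $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfy the usual conditions and carry $(\mathcal F_t)$ Wiener processes $W_i$, $i\le p$, and $(\mathcal F_t)$ Poisson point processes $N_i(dx,dt)$, $i>p$, of intensity $dx\,dt$, all independent. A \textit{quantum trajectory} is a c\`adl\`ag adapted process in $\mathcal S(\mathcal H)$ which starts from a given state $\rho_0$ and satisfies
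\begin{multline}\label{sme}
d\rho(t)=L(\rho(t-))\,dt+\sum_{i\le p}H_i(\rho(t-))\,dW_i(t)\\
+\sum_{i>p}\Big(\frac{J_i(\rho(t-))}{v_i(\rho(t-))}-\rho(t-)\Big)\big(d\hat N_i(t)-v_i(\rho(t-))\,dt\big),
\end{multline}
where
$$\hat N_i(t)=\int_0^t\!\int_{\mathbb R}\mathbf 1_{0<x<v_i(\rho(s-))}\,N_i(dx,ds),$$
and the last integrand in \eqref{sme} is zero when $v_i(\rho(t-))=0$. Our arguments apply to any such process.

Denote by $T_{i,1}<T_{i,2}<\cdots$ the jump times of $\hat N_i$. By definition $v_i(\rho(T_{i,k}-))>0$ at each of them. Since the $v_i$ are bounded and the $N_i$ independent, almost surely there are finitely many jumps in each bounded interval and no two are simultaneous. Finally,
$$M_i(t)=\hat N_i(t)-\int_0^tv_i(\rho(s))\,ds$$
is a martingale with $\mathbb E[M_i(t)^2]=\mathbb E\int_0^tv_i(\rho(s))\,ds\le\Vert C_i\Vert^2t$.

\subsection{Non demolition condition and populations}

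As in \cite{BP}, we assume that $H$ and all the $C_i$ are diagonal in an orthonormal basis $\mathcal P$. Write $C_i\vert\alpha\rangle=c(i|\alpha)\vert\alpha\rangle$. The signals of the pointer state $\alpha$ are
$$r(i|\alpha)=2\,\mathrm{Re}\,c(i|\alpha)\quad(i\le p),\qquad\theta(i|\alpha)=|c(i|\alpha)|^2\quad(i>p),$$
and the mean signals at time $t$ are
$$\langle r_i(t)\rangle=\sum_\alpha r(i|\alpha)q_\alpha(t),\qquad\langle\theta_i(t)\rangle=\sum_\alpha\theta(i|\alpha)q_\alpha(t)=v_i(\rho(t)).$$
We also introduce the continuous martingales
$$B_\alpha(t)=\sum_{i\le p}\int_0^t\big(r(i|\alpha)-\langle r_i(s-)\rangle\big)\,dW_i(s).$$

We use the Dol\'eans-Dade formula \cite[Section II.8]{Pro} in the following form. Let $X$ be the sum of a continuous semimartingale $Y$ and an adapted c\`adl\`ag step process with finitely many jumps in bounded intervals, both starting from zero. If $dZ(t)=Z(t-)\,dX(t)$, then
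\begin{equation}\label{dd}
Z(t)=Z(0)\,e^{Y(t)-\frac12[Y,Y](t)}\prod_{s\le t}\big(1+\Delta X(s)\big).
\end{equation}
Jumps $\Delta X(s)=-1$ are allowed.

\begin{lem}\label{lem:pop}
Each $q_\alpha$ is a martingale with values in $[0,1]$. Almost surely, for all $t\ge0$,
\begin{multline}\label{exp}
q_\alpha(t)=q_\alpha(0)\exp\Big[B_\alpha(t)-\frac12\sum_{i\le p}\int_0^t\big(r(i|\alpha)-\langle r_i(s)\rangle\big)^2ds\\
-\sum_{i>p}\int_0^t\big(\theta(i|\alpha)-\langle\theta_i(s)\rangle\big)\,ds\Big]\ \prod_{i>p}\prod_{k=1}^{\hat N_i(t)}\frac{\theta(i|\alpha)}{\langle\theta_i(T_{i,k}-)\rangle}.
\end{multline}
\end{lem}

\begin{proof}
Since the operators are diagonal, the $(\alpha,\alpha)$ entries of $L(\rho(t))$, $H_i(\rho(t))$ and $J_i(\rho(t))$ are $0$, $(r(i|\alpha)-\langle r_i(t)\rangle)q_\alpha(t)$ and $\theta(i|\alpha)q_\alpha(t)$ respectively. By \eqref{sme}, $q_\alpha(t)-q_\alpha(0)$ is thus a sum of integrals against the $W_i$ and the $M_i$. The integrands are bounded, because $J_i(\rho)/v_i(\rho)$ is a state, so $q_\alpha$ is a martingale. Explicitly,
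\begin{multline}\label{sde}
dq_\alpha(t)=q_\alpha(t-)\Big[dB_\alpha(t)-\sum_{i>p}\big(\theta(i|\alpha)-\langle\theta_i(t-)\rangle\big)\,dt\\
+\sum_{i>p}\Big(\frac{\theta(i|\alpha)}{\langle\theta_i(t-)\rangle}-1\Big)d\hat N_i(t)\Big].
\end{multline}
This is also correct when $\langle\theta_i(t-)\rangle=0$, since then $\hat N_i$ does not jump and $q_\alpha(t-)\theta(i|\alpha)=0$. Formula \eqref{dd} gives \eqref{exp}.
\end{proof}

\section{Large time behaviour}

\subsection{Collapse onto a pointer state}

The hypothesis of \cite{BP} is that distinct pointer states have distinct signals.

\medskip
\noindent\textbf{Assumption (ND):} If $r(i|\alpha)=r(i|\beta)$ for all $i\le p$ and $\theta(i|\alpha)=\theta(i|\beta)$ for all $i>p$, then $\alpha=\beta$.
\medskip

To compare two intensities we use the Poisson relative entropy
$$h(a,b)=b-a-a\ln\frac ba\quad(a>0,\ b\ge0),\qquad h(0,b)=b,$$
where $\ln0=-\infty$. Since $\ln x<x-1$ for $x\neq1$, we have $h(a,b)\in[0,+\infty]$, and $h(a,b)=0$ exactly when $a=b$. We also need a classical law of large numbers.

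\begin{lem}\label{lem:lln}
If $M$ is a c\`adl\`ag martingale and $\mathbb E[M(t)^2]\le Kt$ for a constant $K$ and all $t$, then $M(t)/t\to0$ almost surely.
\end{lem}

\begin{proof}
Let $U_k=4^{-k}\sup_{t\le2^{k+1}}M(t)^2$. Doob's inequality gives $\mathbb E[U_k]\le8K2^{-k}$, so $\sum_kU_k<\infty$ almost surely. For $2^k\le t\le2^{k+1}$ we have $M(t)^2/t^2\le U_k$.
\end{proof}

The following statement is \cite[Theorem 3]{BP}.

\begin{thm}\label{thm:collapse}
Suppose that (ND) holds. There is a random variable $\Upsilon$ with values in $\mathcal P$ such that, for every $\alpha\in\mathcal P$,
$$\lim_{t\to\infty}q_\alpha(t)=q_\alpha(\infty)=\mathbf 1_{\Upsilon=\alpha}$$
almost surely and in $L^1$. Furthermore $\mathbb E[q_\alpha(\infty)|\mathcal F_t]=q_\alpha(t)$ for all $t\ge0$, $\mathbb P(\Upsilon=\alpha)=q_\alpha(0)$, and
$$\lim_{t\to\infty}\rho(t)=\vert\Upsilon\rangle\langle\Upsilon\vert\quad\text{almost surely.}$$
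\end{thm}

\begin{proof}
The bounded martingale $q_\alpha$ converges almost surely and in $L^1$, and its limit satisfies $\mathbb E[q_\alpha(\infty)|\mathcal F_t]=q_\alpha(t)$. Hence $\langle r_i(t)\rangle$ and $\langle\theta_i(t)\rangle$ have almost sure limits $r_i^\infty$ and $\theta_i^\infty$. Lemma \ref{lem:lln} applies to $M_i$, and to $B_\alpha$, whose integrands are bounded. Therefore, almost surely,
\begin{equation}\label{lln}
\frac{B_\alpha(t)}t\to0,\qquad\frac{\hat N_i(t)}t=\frac{M_i(t)}t+\frac1t\int_0^t\langle\theta_i(s)\rangle\,ds\to\theta_i^\infty.
\end{equation}

Fix a realisation for which these limits and \eqref{exp} hold. The $q_\alpha(\infty)$ add up to one, so some of them are positive. Let $\gamma$ be any pointer with $q_\gamma(\infty)>0$. A zero factor in \eqref{exp} remains there at all later times, so $q_\gamma(t)>0$ for all $t\ge0$.

We claim that, for every $\alpha$ with $q_\alpha(0)>0$,
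\begin{equation}\label{key}
\lim_{t\to\infty}\frac1t\ln q_\alpha(t)=-\frac12\sum_{i\le p}\big(r(i|\alpha)-r_i^\infty\big)^2-\sum_{i>p}h\big(\theta_i^\infty,\theta(i|\alpha)\big).
\end{equation}
Take the logarithm of \eqref{exp} and divide by $t$. The terms $\ln q_\alpha(0)/t$ and $B_\alpha(t)/t$ tend to zero, and each time average tends to the limit of its integrand. It remains to check that, for $i>p$,
$$\frac1t\sum_{k=1}^{\hat N_i(t)}\ln\frac{\theta(i|\alpha)}{\langle\theta_i(T_{i,k}-)\rangle}\ \longrightarrow\
\begin{cases}\theta_i^\infty\ln\big(\theta(i|\alpha)/\theta_i^\infty\big)&\text{if }\theta_i^\infty>0,\\ 0&\text{if }\theta_i^\infty=0.\end{cases}$$
If $\theta_i^\infty>0$, the number of terms is asymptotic to $\theta_i^\infty t$ by \eqref{lln}. Either all the terms equal $-\infty$, or they converge to the finite number $\ln(\theta(i|\alpha)/\theta_i^\infty)$ and Ces\`aro's lemma applies. If $\theta_i^\infty=0$, then $\theta(i|\gamma)=0$, because $\theta_i^\infty\ge\theta(i|\gamma)q_\gamma(\infty)$. A jump of $\hat N_i$ would then make $q_\gamma$ vanish, so the sum is empty. This proves \eqref{key}.

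Now take $\alpha=\gamma$ in \eqref{key}. The left side is zero, since $q_\gamma$ has a positive limit. Every term of the two sums is nonnegative, so all of them vanish:
\begin{equation}\label{id}
r(i|\gamma)=r_i^\infty\quad(i\le p),\qquad\theta(i|\gamma)=\theta_i^\infty\quad(i>p).
\end{equation}
By (ND) at most one pointer satisfies \eqref{id}. Hence exactly one population has a positive limit, and this limit is $1$. Call its index $\Upsilon$, and give $\Upsilon$ a fixed value on the discarded null set.

Thus $q_\alpha(\infty)=\mathbf 1_{\Upsilon=\alpha}$ almost surely, so $\Upsilon$ is measurable and $\mathbb P(\Upsilon=\alpha)=\mathbb E[q_\alpha(\infty)]=q_\alpha(0)$. Finally, positivity of $\rho(t)$ gives $|\langle\alpha\vert\rho(t)\vert\beta\rangle|^2\le q_\alpha(t)q_\beta(t)$, which tends to zero for $\alpha\neq\beta$. Hence $\rho(t)\to\vert\Upsilon\rangle\langle\Upsilon\vert$.
\end{proof}

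\begin{remark}
If the rate is not wanted, even \eqref{exp} and Lemma \ref{lem:lln} can be avoided, by a variant of the variance argument of \cite{ABBH}. Fix $i$ and let $(a,M)$ be $(r(i|\cdot),W_i)$ if $i\le p$ and $(\theta(i|\cdot),M_i)$ if $i>p$. Put $m=\sum_\alpha a(\alpha)q_\alpha$. In both cases \eqref{sde} shows that the predictable covariation of $q_\alpha$ and $M$ is $\int_0^tq_\alpha(s)(a(\alpha)-m(s))\,ds$. Multiplying by $a(\alpha)$ and summing gives
$$\mathbb E[m(t)M(t)]=\frac12\sum_{\alpha,\beta}\big(a(\alpha)-a(\beta)\big)^2\int_0^t\mathbb E[q_\alpha(s)q_\beta(s)]\,ds.$$
The left side is $O(\sqrt t)$, as $m$ is bounded. Divide by $t$ and let $t\to\infty$. Then $\mathbb E[q_\alpha(\infty)q_\beta(\infty)]=0$ whenever $a(\alpha)\neq a(\beta)$, and so for all $\alpha\neq\beta$ by (ND).
\end{remark}

\subsection{Exact exponential rate}

The proof of Theorem \ref{thm:collapse} has already produced the rate. For $\alpha,\gamma\in\mathcal P$ set
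$$S(\gamma|\alpha)=\frac12\sum_{i\le p}\big(r(i|\alpha)-r(i|\gamma)\big)^2+\sum_{i>p}h\big(\theta(i|\gamma),\theta(i|\alpha)\big).$$
Under (ND), $S(\gamma|\alpha)>0$ for $\alpha\neq\gamma$. When $q_\gamma(0)>0$, let $\mathbb Q_\gamma$ be the probability with density $q_\gamma(\infty)/q_\gamma(0)$ with respect to $\mathbb P$. We need it only to state the result in the form given in \cite{BP}.

\begin{thm}\label{thm:rate}
Suppose that (ND) holds and that $q_\alpha(0)>0$. Then, $\mathbb P$ almost surely,
$$\lim_{t\to\infty}\frac1t\ln q_\alpha(t)=\lim_{t\to\infty}\frac1t\ln\frac{q_\alpha(t)}{q_\Upsilon(t)}=-S(\Upsilon|\alpha).$$
If also $q_\gamma(0)>0$, then $\frac1t\ln\big(q_\alpha(t)/q_\gamma(t)\big)\to-S(\gamma|\alpha)$, $\mathbb Q_\gamma$ almost surely.
\end{thm}

\begin{proof}
Insert \eqref{id}, which holds for the pointer $\Upsilon$, into \eqref{key}, and use $q_\Upsilon(t)\to1$. The last assertion follows because $\mathbb Q_\gamma=\mathbb P(\,\cdot\,|\Upsilon=\gamma)$ by Theorem \ref{thm:collapse}.
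\end{proof}

When $\theta(i|\alpha)$ and $\theta(i|\gamma)$ are positive,
$$-h\big(\theta(i|\gamma),\theta(i|\alpha)\big)=\theta(i|\gamma)\Big[1-\frac{\theta(i|\alpha)}{\theta(i|\gamma)}+\ln\frac{\theta(i|\alpha)}{\theta(i|\gamma)}\Big].$$
Theorem \ref{thm:rate} is therefore \cite[Theorem 4]{BP} without its positivity assumption on the intensities. A counting detector with $\theta(i|\Upsilon)=0$ never clicks, and it contributes $\theta(i|\alpha)$ to the rate. If $\theta(i|\alpha)=0<\theta(i|\Upsilon)$, the rate is infinite and $q_\alpha$ is zero from the first click of that detector onwards.

\subsection{Stability of the estimated state}

An observer who does not know $\rho_0$ still sees the counts $\hat N_i$ and the diffusive records
$$y_i(t)=W_i(t)+\int_0^t\langle r_i(s)\rangle\,ds,\qquad i\le p.$$
Under (ND), Lemma \ref{lem:lln} applied to $W_i$, together with \eqref{lln} and \eqref{id}, gives almost surely
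\begin{equation}\label{records}
\frac{y_i(t)}t\to r(i|\Upsilon),\qquad\frac{\hat N_i(t)}t\to\theta(i|\Upsilon).
\end{equation}
The observer chooses a trial state $\tilde\rho_0$ and updates it with these records. The \textit{estimated trajectory} $\tilde\rho$ is the process in $\mathcal S(\mathcal H)$ which starts from $\tilde\rho_0$ and solves \eqref{sme} with the same counts $\hat N_i$, and with $dW_i(t)$ replaced by $dy_i(t)-\langle\tilde r_i(t)\rangle\,dt$. A tilde marks the quantities computed from $\tilde\rho$. We recover \cite[Proposition 3]{BP}.

\begin{prop}
Suppose that (ND) holds, that $\theta(i|\alpha)>0$ for all $i>p$ and all $\alpha$, and that $\tilde q_\alpha(0)>0$ whenever $q_\alpha(0)>0$. Then, almost surely, $\tilde\rho(t)\to\vert\Upsilon\rangle\langle\Upsilon\vert$ and, for every $\alpha$ with $\tilde q_\alpha(0)>0$,
$$\lim_{t\to\infty}\frac1t\ln\frac{\tilde q_\alpha(t)}{\tilde q_\Upsilon(t)}=-S(\Upsilon|\alpha).$$
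\end{prop}

\begin{proof}
Equation \eqref{sde}, and hence \eqref{exp}, holds for $\tilde q_\alpha$ after the same substitutions. On expanding the exponent, the terms $r(i|\alpha)\langle\tilde r_i(s)\rangle$ cancel. This leaves
$$\tilde q_\alpha(t)=A(t)\,\tilde q_\alpha(0)\exp\Big[\sum_{i\le p}\Big(r(i|\alpha)y_i(t)-\frac t2r(i|\alpha)^2\Big)+\sum_{i>p}\Big(\hat N_i(t)\ln\theta(i|\alpha)-t\,\theta(i|\alpha)\Big)\Big],$$
where $A(t)>0$ does not depend on $\alpha$. Almost surely $q_\Upsilon(0)>0$, so $\tilde q_\Upsilon(0)>0$. Dividing by the same expression for $\Upsilon$ and using \eqref{records} gives the stated limit. It is negative for $\alpha\neq\Upsilon$, and populations which start from zero stay there. Hence $\tilde q_\alpha(t)\to0$ for all $\alpha\neq\Upsilon$, and $\tilde\rho(t)\to\vert\Upsilon\rangle\langle\Upsilon\vert$ as at the end of the proof of Theorem \ref{thm:collapse}.
\end{proof}

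\end{document}
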